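\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\bP}{\mathbb{P}}
\DeclareMathOperator{\bE}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cP{{\mathcal P}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Memory loss from a renewal inequality]{Nonstationary intermittent dynamics:
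memory loss and moments from one renewal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Korepanov and Lepp\"anen on nonstationary
intermittent systems: the sharp rates of memory loss, with the faster rate for H\"older
densities, and the sharp moment bounds. We couple at fixed, equally spaced times.
The uncoupled mass then obeys a scalar defective renewal inequality, from which all the rates follow.
\end{abstract}

\maketitle

\section{Introduction}

Let transformations $T_1,T_2,\ldots$ of a measurable space be applied one after another, so that
at time $n$ a point $x$ is at $T_{1,n}(x)$, where $T_{1,n}=T_n\circ\cdots\circ T_1$.
When $x$ is random, one asks how fast the law of $T_{1,n}(x)$ forgets the law of $x$, and how
much a sum of observations along the trajectory fluctuates. Known answers include:
\begin{itemize}
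\item exponential memory loss for sequences of expanding maps~\cite{OSY09};
\item polynomial mixing rates~\cite{G04,LSV99,Y99} and optimal moment bounds~\cite{DM15,GM14}
  for a single intermittent map;
\item polynomial memory loss, with a logarithmic correction, for sequences of intermittent maps~\cite{AHNTV15}.
\end{itemize}
For sequences of intermittent maps, both questions were answered sharply by Korepanov and
Lepp\"anen~\cite{KL21}. Our purpose is to give a simpler proof of their theorems, in the same generality.

The general statements are Theorems~\ref{thm:dec} and~\ref{thm:mom}. We first describe what they say about the maps
of Liverani, Saussol and Vaienti~\cite{LSV99},
\begin{equation}\label{eq:LSV}
T(x)=\begin{cases}x(1+2^\gamma x^\gamma),&0\le x\le1/2,\\ 2x-1,&1/2<x\le 1.\end{cases}
\end{equation}
Fix $\gamma^*\in(0,1)$ and $a_*>2^{\gamma^*}(\gamma^*+2)$, and let each $T_n$ have the form~\eqref{eq:LSV} with
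a parameter in $(0,\gamma^*]$. Denote by $\cC_*$ the cone of continuous, integrable, nonincreasing
functions $f\ge0$ on $(0,1]$ such that $x^{\gamma^*+1}f(x)$ is nondecreasing and
$f(x)\le a_*x^{-\gamma^*}\int_0^1f$. We write $|\cdot|$ for the total variation of a measure.

\begin{thm}[{\cite[Theorem~1.1]{KL21}}]\label{thm:main:memory}
Let $\mu,\mu',\nu$ be probability measures on $[0,1]$, the first two with H\"older densities and the third with
density in $\cC_*$. Then:
\begin{enumerate}[label=(\alph*)]
\item $|(T_{1,n})_*(\mu-\nu)|=O(n^{-1/\gamma^*+1})$,
\item $|(T_{1,n})_*(\mu-\mu')|=O(n^{-1/\gamma^*})$.
\end{enumerate}
\end{thm}

Next, take $\eta\in(0,1]$ and functions $v_n\colon[0,1]\to\bR$ whose $\eta$-H\"older norms $\|v_n\|_\eta$ are bounded.
Equip $[0,1]$ with a probability measure with density in $\cC_*$, and put
\[
S_n=\sum_{k=0}^{n-1}\bigl(v_k\circ T_{1,k}-\bE\, v_k\circ T_{1,k}\bigr),\qquad S_n^*=\max_{k\le n}|S_k|.
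\]

\begin{thm}[{\cite[Theorem~1.2]{KL21}}]\label{thm:main:moments}
For every $n\ge0$:
\begin{enumerate}[label=(\alph*)]
\item if $\gamma^*<1/2$, then $\bE(S_n^*)^{2(1/\gamma^*-1)}\le Cn^{1/\gamma^*-1}$;
\item if $\gamma^*=1/2$, then $\bE(S_n^*)^2\le Cn\log(n+1)$, and $\bE(S_n^*)^p\le C_pn^{p-1}$ for $p>2$;
\item if $\gamma^*>1/2$, then $\bP(S_n^*\ge t)\le Cnt^{-1/\gamma^*}$ for $t>0$.
\end{enumerate}
Once $a_*$ and $\eta$ are fixed, the constants are determined by $\gamma^*$, $\sup_n\|v_n\|_\eta$ and,
where indicated, $p$.
\end{thm}

\begin{rmk}
No result of~\cite{KL21} is used below. The proof of memory loss is elementary and complete.
For the moment bounds we quote only Burkholder's square function inequality and the
Hardy--Littlewood maximal inequality.
\end{rmk}

Section~\ref{sec:discussion} compares our argument with earlier ones. Section~\ref{sec:results} states the abstract
theorems and deduces the two above. Memory loss is proved in Section~\ref{sec:dec}, and the moment bounds in
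Sections~\ref{sec:mom} and~\ref{sec:quad}.

\section{Discussion}\label{sec:discussion}

Here $Y$ is a reference set with a reference measure $m$, and $h(n)=Cn^{-\beta}$ bounds the tails of
the return times to $Y$. For the maps~\eqref{eq:LSV}, $\beta=1/\gamma^*$.
Statement numbers in~\cite{KL21} refer to its arXiv version.

\subsection{Theorem~\ref{thm:main:memory}}

In stationary settings the faster rate goes back to renewal theory, see Lindvall~\cite{Li79}, and to the operator renewal
theory of Gou\"ezel~\cite{G04}. Korepanov and Wei~\cite{KW26} recently found a computer-assisted approach through monotonicity,
again for a single map. For sequences of maps, the only method we know to give the sharp rates is the coupling of~\cite{KL21}.
It was extended to nonuniform tail bounds in~\cite{KL24} and adapted to general stopping times in~\cite{LT26}.
We do not treat these extensions.

That coupling splits a measure by its entry time to $Y$, rearranges the pieces to give them prescribed masses, and
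extracts a multiple of $m$ from each piece at its own time. The procedure is repeated on every remainder. The result is a tree of
measures, whose weights are described by an auxiliary Markov chain stopped at a geometric time. The rates come from
moment and tail estimates for this chain.

We keep a single remainder and subtract a multiple of $m$ from it at times $L,2L,\ldots$
The obstacle to subtraction is the mass on long excursions from $Y$, which we count by the time $j$ of the last
visit to $Y$. This classical decomposition also appears in~\cite[Proposition~4.2]{KL21}, where the mass in $Y$ at time $j$ is bounded by $1$.
\emph{We bound it by the mass still uncoupled at time $j$.} This closes the estimate: the uncoupled mass satisfies a
convolution inequality whose kernel has sum less than one and decays like $h$.
The rearrangement, the tree and the chain are no longer needed. The faster rate is also explained, because the kernel
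is built from $h(n)$ and not from $\sum_{j\ge n}h(j)$.

The subtraction of a multiple of $m$ from a log-Lipschitz density is taken from Young~\cite{Y99} and
Korepanov, Kosloff and Melbourne~\cite{KKM19}. Our estimates for defective renewal sequences are standard.

\subsection{Theorem~\ref{thm:main:moments}}

Like~\cite{KL21}, which follows Gou\"ezel and Melbourne~\cite{GM14}, we use a martingale, sums of Lipschitz constants
over excursions, and a maximal function. In~\cite{KL21} the past and the future produce two different quadratic sums,
and the second needs its own interpolation argument. We compare consecutive starting times, in analogy with the bound on
differences of renewal operators in~\cite[Proposition~2.1]{GM14}. After the Lipschitz constants are smoothed, the two
sums become one.

Three known devices shorten the rest. Changing one coordinate at a time, as in Chazottes and Gou\"ezel~\cite{CG12},
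replaces the gluing of couplings. Truncation replaces the weak type Burkholder inequality. Balancing a maximal function against the
Cauchy--Schwarz inequality, in the manner of Hedberg~\cite{H72}, gives the estimate that~\cite{KL21} imports
from~\cite[Lemma~4.4]{GM14}. Finally, since $S_n^*$ is not centered, we bound its mean by a bisection of
Rademacher--Menshov type.

\section{Abstract setup and results}\label{sec:results}

\subsection{Nonuniformly expanding sequences}

Throughout, $(X,d)$ is a bounded separable metric space, all sets and maps are Borel, and $m$ is a probability measure carried by
$Y\subset X$. Fix maps $T_1,T_2,\ldots$ of $X$. Write $T_{k,\ell}=T_\ell\circ\cdots\circ T_k$, the empty composition being the identity.
For $s\ge0$ let
\[
\tau_s(x)=\inf\{n\ge1:T_{s+1,s+n}(x)\in Y\}.
\]
For $R>0$, let $\cC(R)$ consist of the measures $f\,dm$ with $f\colon Y\to[0,\infty)$ and
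\[
f(y)\le e^{Rd(y,y')}f(y')\qquad\text{for all }y,y'\in Y.
\]

For each $s\ge0$ we are given an at most countable family $\cP_s$ of disjoint sets, each inside $Y$ or inside $X\setminus Y$,
which covers $m$-almost all of $Y$. On every $a\in\cP_s$ the function $\tau_s$ takes a single finite value $\tau_s(a)$, and we set
$F_a=T_{s+1,s+\tau_s(a)}|_a$. We assume the following, with $\lambda>1$, $K>0$, $\delta_0>0$, $n_0\ge1$ and $h$ independent of $s$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $a\subset Y$, then $F_a\colon a\to Y$ is a bijection which expands distances at least by the factor $\lambda$,
  and $(F_a)_*(m|_a)\in\cC(K)$.
\item\label{A2} $d(T_{s+1,s+j}(x),T_{s+1,s+j}(x'))\le Kd(F_a(x),F_a(x'))$ for $x,x'\in a$, $0\le j\le\tau_s(a)$.
\item\label{A3} $m(\tau_s\ge n)\le h(n)$ for $n\ge1$, and $\sum_{n\ge1}h(n)<\infty$.
\item\label{A4} $m(T_{s+1,s+n}^{-1}Y)\ge\delta_0$ for $n\ge n_0$.
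\end{enumerate}
Every sequence allowed in~\cite[Section~3.1]{KL21} has these properties.

Choose $K_1,K_2$ with $K+K_2/\lambda\le K_1<K_2$; they may be taken as large as we wish. We refer to
$\diam X,K,\lambda,n_0,\delta_0,K_1,K_2$ as the \emph{system constants}.

\subsection{Memory loss}

\begin{defn}
A finite nonnegative measure $\rho$ on $X$ is \emph{regular at time $s$} if
\[
(T_{s+1,s+n})_*(\rho|_{\{\tau_s=n\}})\in\cC(K_1)\qquad\text{for all }n\ge1.
\]
It has \emph{tail bound $r$ at time $s$} if $\rho(\tau_s\ge n)\le r(n)$ for all $n$. When no time is mentioned, $s=0$.
We call $\rho$ \emph{strongly regular} if it is carried by $\bigcup\cP_0$ and $(F_a)_*(\rho|_a)\in\cC(K_1)$ for all $a\in\cP_0$.
\end{defn}

Strong regularity is the notion used in~\cite{KL21}. It implies regularity, which is the notion used in~\cite{KL24}.

\begin{thm}[{cf.\ \cite[Theorem~3.8]{KL21}}]\label{thm:dec}
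Let $\mu$ be a regular probability measure with tail bound $r$, where $\inf r=0$. There are weights $\alpha_n\ge0$, $n\ge1$, with sum $1$,
determined by $h$, $r$ and the system constants alone, such that
\[
\mu=\sum_{n:\,\alpha_n>0}\alpha_n\mu_n
\]
for some probability measures $\mu_n$ with $(T_{1,n})_*\mu_n=m$. The weights satisfy:
\begin{enumerate}[label=(\alph*)]
\item\label{dec:a} If $h(n)\le C_\beta n^{-\beta}$ with $\beta>1$, then
  \[
  \sum_{j\ge n}\alpha_j\le r(\floor{n/2}-n_0)+Cn^{-\beta}\sum_{j=1}^nr(j)\qquad\text{for }n\ge2n_0.
  \]
\item\label{dec:b} If in addition $r(n)\le C'_\beta n^{-\beta'}$ with $0<\beta'\le\beta$, then
  $\sum_{j\ge n}\alpha_j\le CC'_\beta n^{-\beta'}$.
\item\label{dec:c} If $h(n),r(n)\le C_\beta\exp(-C'_\beta n^\beta)$ with $0<\beta\le1$ and $C'_\beta>0$, then
  $\sum_{j\ge n}\alpha_j\le C\exp(-C'n^\beta)$.
\end{enumerate}
In~\ref{dec:a} and~\ref{dec:b}, $C$ depends only on $C_\beta$, $\beta$ and the system constants. In~\ref{dec:c}, $C,C'>0$ may also
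depend on $C'_\beta$.
\end{thm}

The condition that $r$ tends to zero is imposed in~\cite[Section~4]{KL21} as well.

\begin{rmk}
For $j\le n$ we have $(T_{1,n})_*\mu_j=(T_{j+1,n})_*m$. So any two regular probability measures with the same tail bound satisfy
\begin{equation}\label{eq:loss}
|(T_{1,n})_*(\mu-\mu')|\le2\sum_{j>n}\alpha_j,\qquad n\ge0.
\end{equation}
The assumptions are invariant under a shift of time, so the same holds from any starting time.
\end{rmk}

\subsection{Moment bounds}

For a function $H(x_0,x_1,\ldots)$ on $X^\bN$, let $\Lip_k(H)$ be the supremum, over the other variables, of its Lipschitz constant in $x_k$.
We regard $H$ as the random variable $H(x,T_{1,1}(x),T_{1,2}(x),\ldots)$ on $(X,\mu)$. Its $L^p$ norm is $\|H\|_p$, and
$\|H\|_{p,\infty}^p=\sup_{u>0}u^p\bP(|H|>u)$. For a nonnegative sequence $w=(w_k)_{k\ge0}$ put
\[
|w|_p=\Bigl(\sum_kw_k^p\Bigr)^{1/p},\qquad |w|_{\log}=\Bigl(\sum_kw_k^2\bigl(1+\log(k+1)\bigr)\Bigr)^{1/2}.
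\]

\begin{thm}[{cf.\ \cite[Theorem~3.11]{KL21}}]\label{thm:mom}
Let $h(n)=C_\beta n^{-\beta}$ with $\beta>1$, and let $\mu$ be a strongly regular probability measure with tail bound
$C_\beta n^{1-\beta}$. Let $H\colon X^\bN\to\bR$ be continuous in the product topology, with $\bE H=0$ and all $w_k=\Lip_k(H)$ finite.
\begin{enumerate}[label=(\alph*)]
\item If $\beta<2$, then $\|H\|_{\beta,\infty}\le C|w|_\beta$.
\item If $\beta=2$, then $\|H\|_2\le C|w|_{\log}$, and $\|H\|_p\le C_p|w|_{\log}+C_p|w|_2^{2/p}|w|_1^{1-2/p}$ for $p>2$.
\item If $\beta>2$, then $\|H\|_{2(\beta-1)}\le C|w|_2$.
\end{enumerate}
The constants depend only on $C_\beta$, $\beta$, the system constants and, where indicated, $p$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main:memory}}

Take $X=[0,1]$, $Y=(1/2,1]$, $m=2\,\Leb|_Y$ and $\beta=1/\gamma^*$. Use the metric $d(x,y)=|x-y|^\eta$, where $\eta\in(0,1]$ is
a H\"older exponent of the densities or observables at hand.

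\begin{prop}\label{prop:LSV}
Assumptions \ref{A1}--\ref{A4} hold with $h(n)=Cn^{-\beta}$, uniformly in the sequence of parameters.
Lebesgue measure is strongly regular with tail bound $Cn^{-\beta}$. Probability measures with density in $\cC_*$ are strongly regular with
tail bound $Cn^{1-\beta}$.
\end{prop}

\begin{proof}
Let $\cP_s$ consist of the sets $\{\tau_s=n\}\cap Y$ and $\{\tau_s=n\}\setminus Y$, $n\ge1$. Each is the image of $Y$ under a composition of
$n$ inverse branches. Since $T'\ge1$, and $T'=2$ on $Y$, we have~\ref{A2} for any $K\ge1$ and the expansion in~\ref{A1} with $\lambda=2^\eta$.

\emph{Distortion.} We use a variant of the cone argument of~\cite{LSV99}. Let $\cD$ be the convex cone of positive, locally Lipschitz functions $f$
on $(0,1]$ with $x|f'(x)|\le2f(x)$ almost everywhere. It contains the constant $1$ and all nonzero elements of $\cC_*$.
A single branch of $T$ pushes $f\in\cD$ forward to $\tilde f(y)=f(x)/T'(x)$, where $y=T(x)$, and
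\[
\frac{y|\tilde f'(y)|}{\tilde f(y)}\le\frac{T(x)}{xT'(x)}\Bigl(2+\frac{xT''(x)}{T'(x)}\Bigr).
\]
On the right branch this is $(2x-1)/x\le2$. On the left branch it is $(1-\eps)(2+(1+\gamma)\eps)\le2$, with $\eps=\gamma(2x)^\gamma/T'(x)\in(0,1)$.
So each branch preserves $\cD$. On $Y$, the logarithm of a function in $\cD$ is $4$-Lipschitz. Therefore
\begin{equation}\label{eq:dist}
(F_a)_*\bigl((f\,dx)|_a\bigr)\in\cC(4)\qquad\text{for all }f\in\cD,\ a\in\cP_s.
\end{equation}
This gives~\ref{A1} with $K=4$, and both claims of strong regularity.

\emph{Tails.} Let $0<x\le1/2$ and $z=(2x)^{\gamma^*}$. Then $T(x)\ge x(1+z)$, and by convexity $(1+z)^{-\gamma^*}\le1-(1-2^{-\gamma^*})z$.
Thus each application of a left branch decreases $(2x)^{-\gamma^*}$ by at least $1-2^{-\gamma^*}$. Consequently
\[
\{\tau_s\ge n\}\subset[0,Cn^{-\beta}]\cup(1/2,1/2+Cn^{-\beta}].
\]
Integrating the bounds on the densities over this set gives~\ref{A3} and both tail bounds.

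\emph{Mixing.} It suffices to take $s=0$. Let $u_n=m(T_{1,n}^{-1}Y)$. Since $(T_1)_*m=\Leb$, the density of $(T_{1,n})_*m$ is in $\cD$ for $n\ge1$, so
it varies on $Y$ by a factor of at most $4$. Hence $u_nm/4\le((T_{1,n})_*m)|_Y\le4u_nm$ for all $n\ge0$. As $m(\tau_n=1)=1/2$, we get $u_{n+1}\ge u_n/8$.
Splitting by the last visit to $Y$ up to time $n$, we find for every $J\ge1$ that
\[
1\le4\sum_{j=0}^nu_{n-j}h(j+1)\le4u_n\sum_{0\le j<J}8^jh(j+1)+4\sum_{j\ge J}h(j+1).
\]
Choose $J$ so that the last term is at most $1/2$. Then~\ref{A4} follows with $n_0=1$.
\end{proof}

If $\mu$ has a H\"older density, then $\tilde\mu=(\mu+\Leb)/2$ has a bounded density whose logarithm is Lipschitz for $d$, with some constant $R$.
The maps $F_a^{-1}$ do not increase distances. So by~\eqref{eq:dist}, $\tilde\mu$ is regular once $K_1\ge4+R$, and its tail bound is $O(n^{-\beta})$.
Define $\tilde\mu'$ likewise. Since $\mu-\mu'=2(\tilde\mu-\tilde\mu')$, part~(b) follows from~\eqref{eq:loss} and Theorem~\ref{thm:dec}\ref{dec:b}
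with $\beta'=\beta$. For part~(a), write $\mu-\nu=(\mu-\Leb)+(\Leb-\nu)$. Apply part~(b) to the first difference, and use $\beta'=\beta-1$ for the second.
\qed

\subsection{Proof of Theorem~\ref{thm:main:moments}}

By monotonicity we may assume that $n$ is a power of $2$. Let $q=\min\{\beta,2\}$. Let $\Lambda=\sqrt{\log(n+1)}$ if $\beta=2$, and $\Lambda=1$ otherwise.
For $0\le s<t\le n$ put $U_{s,t}=\max_{s\le k\le t}|S_k-S_s|$. Both $S_t-S_s$ and $U_{s,t}$ have $\Lip_k\le C$ for $s\le k<t$, and do not depend on the other
coordinates. So by Proposition~\ref{prop:LSV} and Theorem~\ref{thm:mom},
\[
\bE|S_t-S_s|+\bE|U_{s,t}-\bE U_{s,t}|\le C\Lambda(t-s)^{1/q}.
\]
If $k=(s+t)/2$ is an integer, then $U_{s,t}\le|S_k-S_s|+\max\{U_{s,k},U_{k,t}\}$, and therefore
\[
\bE U_{s,t}\le\max\{\bE U_{s,k},\bE U_{k,t}\}+C\Lambda(t-s)^{1/q}.
\]
Bisecting down to $U_{s,s+1}=|S_{s+1}-S_s|$ and summing a geometric series gives $\bE S_n^*\le C\Lambda n^{1/q}$.
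All the claims now follow from Theorem~\ref{thm:mom} for $H=S_n^*-\bE S_n^*$. When $\beta=2$ and $p>2$, we also use
$\Lambda n^{1/2}\le C_pn^{1-1/p}$.
\qed

\section{Proof of Theorem~\ref{thm:dec}}\label{sec:dec}

We follow the remainders
\begin{equation}\label{eq:rho}
\rho_0=\mu,\qquad\rho_n=(T_n)_*\rho_{n-1}-\alpha_nm,
\end{equation}
and look for weights which keep them nonnegative while their masses tend to zero. There are three steps:
\begin{enumerate}
\item A fixed fraction of the mass in $Y$ can always be subtracted (Lemma~\ref{lem:step}).
\item The mass on long excursions is bounded in terms of the earlier masses $|\rho_j|$. This yields an explicit recursion for the weights
  (Proposition~\ref{prop:adm}).
\item The recursion is dominated by a defective renewal equation, which gives the rates.
\end{enumerate}
Set
\[
c=e^{K_2\diam X},\qquad\theta_0=(1-K_1/K_2)/c,\qquad\theta=\theta_0\delta_0/c\in(0,1).
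\]

\subsection{One step}

Each $\cC(R)$ is closed under countable sums of finite total mass, and
\begin{equation}\label{eq:comp}
c^{-1}|\nu|\,m\le\nu\le c|\nu|\,m\qquad\text{for }\nu\in\cC(K_2).
\end{equation}
If $\nu=f\,dm$ and $a\subset Y$, then $(F_a)_*(\nu|_a)=(f\circ F_a^{-1})\,(F_a)_*(m|_a)$. By~\ref{A1} and $K+K_2/\lambda\le K_1$,
\begin{equation}\label{eq:return}
(F_a)_*(\nu|_a)\in\cC(K_1)\qquad\text{for }\nu\in\cC(K_2),\ a\in\cP_s.
\end{equation}
In particular, measures in $\cC(K_2)$ are regular at all times.

\begin{lem}\label{lem:step}
Let $\rho$ be regular at time $s-1$, and let $0\le\alpha\le\theta_0\,\rho(T_s^{-1}Y)$. Then $\rho'=(T_s)_*\rho-\alpha m$ is nonnegative and regular at time $s$.
Moreover, $\rho'|_Y\in\cC(K_2)$, and for $n\ge0$,
\begin{equation}\label{eq:step}
\rho'(\tau_s>n)=\rho(\tau_{s-1}>n+1)+\rho'(Y\cap\{\tau_s>n\}).
\end{equation}
\end{lem}

\begin{proof}
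By regularity, $((T_s)_*\rho)|_Y=f\,dm$ lies in $\cC(K_1)$. By~\eqref{eq:comp}, $\alpha\le(1-K_1/K_2)\inf f$. Either $f=\alpha=0$, or $\inf f>0$ and the function
$u\mapsto\log(e^u-\alpha)$ has derivative in $[1,K_2/K_1]$ for $e^u\ge\inf f$. In both cases $\rho'|_Y=(f-\alpha)\,dm\in\cC(K_2)$.

The rest of $\rho'$ is the image under $T_s$ of $\rho$ restricted to $\{\tau_{s-1}>1\}$. On that set $\tau_s\circ T_s=\tau_{s-1}-1$.
So $\rho'|_{X\setminus Y}$ is also regular at time $s$, and~\eqref{eq:step} holds.
\end{proof}

Call $\alpha_n$ \emph{admissible} if $0\le\alpha_n\le\theta_0\,\rho_{n-1}(T_n^{-1}Y)$. If $\alpha_1,\ldots,\alpha_s$ are admissible, then
Lemma~\ref{lem:step} applies at each of the first $s$ steps. Iterating~\eqref{eq:step} gives the last visit formula
\begin{equation}\label{eq:last}
\rho_s(\tau_s>t-s)=\mu(\tau_0>t)+\sum_{j=1}^s\rho_j(Y\cap\{\tau_j>t-j\}),\qquad t\ge s.
\end{equation}

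\subsection{The weights}

Replacing $r(n)$ by $\min_{j\le n}r(j)$, we may assume that $r$ is nonincreasing and tends to $0$.
Let $L>n_0$ be the least integer with $c\sum_{n>L}h(n-n_0)\le1/2$. For $i\ge1$ and $\ell\ge2$ put
\[
r_i=r(iL-n_0),\qquad g_\ell=c\sum_{(\ell-1)L<n\le\ell L}h(n-n_0),
\]
so that $\sum_\ell g_\ell\le1/2$. Starting from $A_0=1$, define
\begin{equation}\label{eq:rec}
B_i=r_i+\sum_{k=0}^{i-2}g_{i-k}(A_k-r_i),\qquad A_i=A_{i-1}-\theta\,(A_{i-1}-B_i)_+.
\end{equation}
Let $\alpha_{iL}=A_{i-1}-A_i$, and $\alpha_n=0$ when $L$ does not divide $n$. These weights depend only on $h$, $r$ and the system constants.
Note that $\rho_n(X)=A_{\floor{n/L}}$.

\begin{prop}\label{prop:adm}
All the weights are admissible.
\end{prop}

\begin{proof}
We argue by induction, and only the weights $\alpha_{iL}$ need attention. Put $s=(i-1)L$, $t=iL-n_0$ and $\xi=\mu(\tau_0>t)\le r_i$.

For $1\le j\le s$, formula~\eqref{eq:last} with both times equal to $j$ gives $|\rho_j|\ge\mu(\tau_0>j)+\rho_j(Y)$. Hence $\rho_j(Y)\le|\rho_j|-\xi$.
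By~\eqref{eq:last}, \eqref{eq:comp} and~\ref{A3},
\[
\rho_s(\tau_s>t-s)\le\xi+c\sum_{j=1}^s(|\rho_j|-\xi)\,h(t-j+1)\le\xi+\sum_{k=0}^{i-2}g_{i-k}(A_k-\xi)\le B_i.
\]
In the second inequality we grouped the terms with $kL<j\le(k+1)L$, for which $|\rho_j|\le A_k$. The third holds because the expression increases
with $\xi$, as $\sum g_\ell\le1/2$.

So a part of $\rho_s$ of mass at least $(A_{i-1}-B_i)_+$ enters $Y$ during $(s,t]$. The measure which first enters at time $j\in(s,t]$ lies in $\cC(K_1)$,
because $\rho_s$ is regular at time $s$. Since $iL-j\ge n_0$, by~\eqref{eq:comp} and~\ref{A4} at least a fraction $\delta_0/c$ of it is in $Y$ at time $iL$.
Nothing is subtracted strictly between the times $s$ and $iL$. Summing over $j$,
\[
\theta_0\,\rho_{iL-1}(T_{iL}^{-1}Y)\ge\theta_0\delta_0c^{-1}(A_{i-1}-B_i)_+=\alpha_{iL}.\qedhere
\]
\end{proof}

\subsection{The renewal inequality}

By~\eqref{eq:rec}, $A_i\le(1-\theta)A_{i-1}+\theta B_i$, and $B_i$ is a convex combination of $r_i$ and the $A_k$.
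Put $p_1=1-\theta$ and $p_\ell=\theta g_\ell$ for $\ell\ge2$. Then for every constant $\kappa\ge0$ and every $i\ge1$,
\[
A_i-\kappa\le(r_i-\kappa)_++\sum_{\ell=1}^ip_\ell\,(A_{i-\ell}-\kappa),\qquad\text{where}\quad\sum_{\ell\ge1}p_\ell\le1-\theta/2.
\]
Let $G=\sum_{N\ge0}p^{*N}$ be the sum of the convolution powers of $p$. It is summable, $G_0=1$, and $G_i=\sum_{\ell=1}^ip_\ell G_{i-\ell}$ for $i\ge1$.
By induction on $i$,
\begin{equation}\label{eq:green}
A_i\le\kappa+G_i+\sum_{k=1}^iG_{i-k}\,(r_k-\kappa)_+.
\end{equation}
Taking $\kappa=0$ shows that $A_i\to0$. Thus $\sum\alpha_n=1$, and
\[
\sum_{j\ge n}\alpha_j=A_i\qquad\text{with }i=\floor{(n-1)/L}.
\]

\emph{The decomposition.} We lift~\eqref{eq:rho} to time $0$. Start with $\hat\rho_0=\mu$, and suppose that $\hat\rho_{n-1}\ge0$ satisfies
$(T_{1,n-1})_*\hat\rho_{n-1}=\rho_{n-1}$. As $\rho_n\ge0$, the measure $\alpha_nm$ has a density $\varphi_n\in[0,1]$ with respect to $(T_n)_*\rho_{n-1}$.
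Set $\alpha_n\mu_n=(\varphi_n\circ T_{1,n})\hat\rho_{n-1}$ and $\hat\rho_n=\hat\rho_{n-1}-\alpha_n\mu_n$. These measures are nonnegative, and $T_{1,n}$ sends them
to $\alpha_nm$ and $\rho_n$. Since $|\hat\rho_n|\to0$, we have $\mu=\sum\alpha_n\mu_n$.

\emph{The rates.} In each of the cases~\ref{dec:a}--\ref{dec:c}, $L$ is bounded in terms of the permitted parameters. Also $r_k\le r(k)$, and
$p_\ell\le cL\sup_{n\ge\ell}h(n)$ for $\ell\ge2$.

In case~\ref{dec:a}, $p_\ell\le C\ell^{-\beta}$. If $N$ positive integers add up to $\ell$, then one of them is at least $\ell/N$. So for $\ell\ge1$,
\[
G_\ell\le\sum_{N\ge1}N\,C(\ell/N)^{-\beta}(1-\theta/2)^{N-1}\le C(1+\ell)^{-\beta}.
\]
Take $\kappa=r(\floor{n/2}-n_0)$ in~\eqref{eq:green}. The terms with $kL\ge n/2$ vanish. For $0\le k\le i$ with $kL<n/2$ we have $(1+i-k)L\ge n/2$, so $G_{i-k}\le Cn^{-\beta}$.
Hence
\[
A_i\le\kappa+Cn^{-\beta}\Bigl(1+\sum_{j=1}^nr(j)\Bigr).
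\]
This proves~\ref{dec:a}, because $r(1)\ge\mu(X)=1$.

For $n\ge4n_0+2$, part~\ref{dec:b} follows from~\ref{dec:a}, since $\floor{n/2}-n_0\ge n/4$ and
$n^{-\beta}j^{-\beta'}\le n^{-\beta'}j^{-\beta}$ for $j\le n$. For smaller $n$ it is trivial, since $C'_\beta\ge r(1)\ge1$.

In case~\ref{dec:c}, dominated convergence gives $\eps\in(0,C'_\beta)$, depending only on the permitted parameters, with
$\sum_\ell p_\ell e^{\eps\ell^\beta}\le1-\theta/4$. The norm $\sum_\ell|p_\ell|e^{\eps\ell^\beta}$ is submultiplicative under convolution, because
$\ell^\beta$ is subadditive. So $G$ has norm at most $4/\theta$, and by~\eqref{eq:green} with $\kappa=0$, the sequence $A$ has norm at most $C$.
Thus $A_i\le Ce^{-\eps i^\beta}$. Since $i^\beta\ge(n/L)^\beta-1$, this proves~\ref{dec:c}.
\qed

\section{Proof of Theorem~\ref{thm:mom}}\label{sec:mom}

From now on, constants depend on the parameters listed in Theorem~\ref{thm:mom}. For a point $x$ we abbreviate $x_k=T_{1,k}(x)$.

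We may assume that $H$ depends on finitely many coordinates. Indeed, fix $o\in X$. By continuity, $H$ is bounded on the sequences which start with
sufficiently many copies of $o$. Since $X$ is bounded and each $w_k$ is finite, $H$ is then bounded everywhere. Replacing all coordinates after the $N$th by $o$
does not increase the $w_k$, and the resulting functions converge to $H$ pointwise and boundedly. It remains to center them and use Fatou's lemma.

\subsection{Filtration and martingale}

Let $t_0=0$ and $t_{n+1}=t_n+\tau_{t_n}(x_{t_n})$. Let $\cF_n$ be generated by the elements of $\cP_{t_i}$ containing $x_{t_i}$, for $0\le i<n$.
Then $\cF_0$ is trivial and $t_n$ is $\cF_n$-measurable. By strong regularity, \eqref{eq:return} and induction, all this is defined almost surely,
and for $n\ge1$ the law of $x_{t_n}$ given $\cF_n$ lies in $\cC(K_1)$. Hence $\Delta_n=t_{n+1}-t_n$ satisfies, for $u>0$,
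\begin{equation}\label{eq:gaps}
\bP(\Delta_0\ge u)\le Cu^{1-\beta},\qquad\bP(\Delta_n\ge u\mid\cF_n)\le Cu^{-\beta}\quad(n\ge1).
\end{equation}
If $x$ and $z$ lie in the same atom of $\cF_n$, then by~\ref{A1}, \ref{A2} and the boundedness of $X$,
\begin{equation}\label{eq:back}
d(x_k,z_k)\le C\lambda^{i-n}\qquad\text{when }t_i(z)\le k<t_{i+1}(z)\text{ and }i\le n.
\end{equation}
In particular $\bE(H\mid\cF_n)\to H$. Thus $H=\sum_{n\ge0}D_n$, where $D_n=\bE(H\mid\cF_{n+1})-\bE(H\mid\cF_n)$.

\subsection{Martingale increments}

Let $\beta_0=\beta-1$, and $\beta_j=\beta$ for $j\ge1$. Define the smoothed Lipschitz constants and their sums over excursions by
\[
b_j=\sum_{k\ge j}w_k(1+k-j)^{-\beta_j},\qquad Z_n=\sum_{t_n\le j<t_{n+1}}b_j.
\]
Then $w_j\le b_j$. With $q=\min\{\beta,2\}$, we also have
\begin{equation}\label{eq:b}
|b|_1\le C|w|_1,\qquad|b|_q\le C|w|_q,\qquad|b|_{\log}\le C|w|_{\log}.
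\end{equation}
Indeed, $b_0\le C|w|_q$ by H\"older's inequality, since $(\beta-1)q/(q-1)>1$. For $j\ge1$ and $1\le p\le2$, Jensen's inequality gives
$b_j^p\le C\sum_{k\ge j}w_k^p(1+k-j)^{-\beta}$. Now sum over $j$, using $\log(j+1)\le\log(k+1)$ for the last bound.

\begin{prop}\label{prop:D}
For all $n\ge0$, $\ |D_n|\le C\sum_{i=0}^n\lambda^{i-n}Z_i$.
\end{prop}

\begin{proof}
Fix atoms $E'\subset E$ of $\cF_{n+1}$ and $\cF_n$ of positive measure, and a point $z\in E'$. Let $s=t_n(z)$ and $t=t_{n+1}(z)$. The difference
\[
H(z_0,\ldots,z_{k-1},x_k,x_{k+1},\ldots)-H(z_0,\ldots,z_{k-1},z_k,x_{k+1},\ldots)
\]
is a function $\phi_k(x_k)$ of $x_k$ alone, and $|\phi_k(x_k)|\le w_kd(x_k,z_k)$. These differences add up to $H(x)-H(z)$. So on $E'$,
\[
D_n=\sum_{k\ge0}\bigl[\bE(\phi_k(x_k)\mid E')-\bE(\phi_k(x_k)\mid E)\bigr].
\]
By~\eqref{eq:back} and $w_k\le b_k$, the terms with $k<t$ contribute at most $C\sum_{i\le n}\lambda^{i-n}Z_i$ in absolute value.

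Let $k\ge t$. Let $\nu_s$ be the law of $x_s$ given $E$, let $\nu_t$ be the law of $x_t$ given $E'$, and put $\nu_j=m$ for $s<j<t$.
Take $s\le j<t$. By Lemma~\ref{lem:step} with $\alpha=0$ and by~\eqref{eq:comp}, both $(T_{j+1})_*\nu_j$ and $\nu_{j+1}$ are regular at time $j+1$,
with tail bound $\ell\mapsto C\ell^{-\beta_j}$. So~\eqref{eq:loss} and Theorem~\ref{thm:dec}\ref{dec:b} give
\[
|(T_{j+1,k})_*\nu_j-(T_{j+2,k})_*\nu_{j+1}|\le C(1+k-j)^{-\beta_j}.
\]
The sum of these bounds over $j$ controls the distance between the laws of $x_k$ given $E$ and given $E'$.
Since $|\phi_k|\le w_k\diam X$, the terms with $k\ge t$ contribute at most
\[
C\sum_{s\le j<t}\ \sum_{k\ge t}w_k(1+k-j)^{-\beta_j}\le CZ_n.\qedhere
\]
\end{proof}

\subsection{Summing the increments}

Let $\psi(v)$ be either $v^2$ or $v^2/(1+v)$. On $[0,\infty)$ both are convex and increasing, vanish at $0$, and satisfy $\psi(Cv)\le C^2\psi(v)$ for $C\ge1$.
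By Proposition~\ref{prop:D} and Jensen's inequality,
\begin{equation}\label{eq:psi}
\sum_n\psi(|D_n|/u)\le C\sum_n\psi(Z_n/u)\qquad\text{for all }u>0.
\end{equation}
The estimates for $Z_n$ that we need are in Proposition~\ref{prop:Z} below.

Burkholder's inequality~\cite[Theorem~3.2]{B73} states that martingale differences satisfy
$\|\sum D_n\|_p\le C_p\|(\sum D_n^2)^{1/2}\|_p$ for $1<p<\infty$. With~\eqref{eq:psi} it gives $\bE|H|^p\le C_p\bE(\sum Z_n^2)^{p/2}$.
So parts~(b) and~(c) of the theorem follow from the same parts of Proposition~\ref{prop:Z} and from~\eqref{eq:b}.

Let $\beta<2$ and $\psi(v)=v^2/(1+v)$. Split $D_n$ into $D_n1_{\{|D_n|\le u\}}$ and $D_n1_{\{|D_n|>u\}}$, and center each part given $\cF_n$.
Chebyshev's inequality for the sum of the first parts and Markov's inequality for the sum of the second parts give
\[
\bP(|H|>u)\le4\sum_n\bE\min\{D_n^2/u^2,|D_n|/u\}\le8\sum_n\bE\psi(|D_n|/u).
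\]
By~\eqref{eq:psi}, Proposition~\ref{prop:Z}(a) and $\psi'(v)\le\min\{2v,1\}$, this is at most
\[
C\int_0^\infty\psi'(v)\sum_n\bP(Z_n>uv)\,dv\le Cu^{-\beta}|b|_\beta^\beta\int_0^\infty\min\{2v,1\}\,v^{-\beta}\,dv.
\]
The integral converges because $1<\beta<2$. With~\eqref{eq:b}, this proves part~(a).
\qed

\section{Quadratic variation}\label{sec:quad}

It remains to estimate $Z_n$ and $Q=\sum_nZ_n^2$. The dynamics enters only through~\eqref{eq:gaps}. Since $b$ has finite support, $Q$ is bounded.

\begin{prop}\label{prop:Z}
The following bounds hold.
\begin{enumerate}[label=(\alph*)]
\item If $\beta\le2$, then $\sum_n\bP(Z_n>u)\le Cu^{-\beta}|b|_\beta^\beta$ for all $u>0$.
\item If $\beta=2$, then $\bE Q\le C|b|_{\log}^2$, and $\bE Q^{p/2}\le C_p|b|_{\log}^p+C_p|b|_2^2|b|_1^{p-2}$ for $p>2$.
\item If $\beta>2$, then $\bE Q^{\beta-1}\le C|b|_2^{2(\beta-1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
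By homogeneity, assume that $|b|_q=1$, where $q=\min\{\beta,2\}$. Let $M_j$ be the supremum of the averages of $b$ over the finite intervals of nonnegative integers
containing $j$. The Hardy--Littlewood maximal inequality~\cite{HL30} states that $|M|_q\le C_q|b|_q$ for $q>1$. As the $t_n$ are distinct, and by H\"older's inequality,
\begin{equation}\label{eq:M}
\sum_nM_{t_n}^q\le C,\qquad Z_n\le\Delta_nM_{t_n},\qquad Z_n\le\Delta_n^{1-1/q}.
\end{equation}

Let $\beta\le2$. By~\eqref{eq:gaps} and~\eqref{eq:M}, $\bP(Z_0>u)\le Cu^{-\beta}$, and $\bP(Z_n>u\mid\cF_n)\le Cu^{-\beta}M_{t_n}^\beta$ for $n\ge1$.
Summation gives~(a).

From now on $\beta\ge2$. We begin with $Z_0$. Let $\sigma_\ell=b_0+\cdots+b_{\ell-1}$, so that $\sigma_\ell\le\ell^{1/2}$ and $\sigma_\ell\le\ell M_{\ell-1}$. Summing by parts,
\begin{equation}\label{eq:Z0}
\begin{aligned}
\bE Z_0^{2\beta-2}&=\sum_{\ell\ge1}\bP(\Delta_0\ge\ell)\bigl(\sigma_\ell^{2\beta-2}-\sigma_{\ell-1}^{2\beta-2}\bigr)\\
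&\le C\sum_{\ell\ge1}\ell^{1-\beta}\sigma_\ell^{2\beta-4}\,\sigma_\ell\,b_{\ell-1}\le C\sum_{\ell\ge1}M_{\ell-1}^2\le C.
\end{aligned}
\end{equation}
In particular $\bE Z_0^2\le C$. For $n\ge1$, the Cauchy--Schwarz inequality and~\eqref{eq:gaps} give
\[
\bE(Z_n^2\mid\cF_n)\le\sum_{k\ge t_n}b_k^2\,\bE\bigl(\Delta_n1_{\{\Delta_n>k-t_n\}}\mid\cF_n\bigr)\le C\sum_{k\ge t_n}b_k^2(1+k-t_n)^{1-\beta}.
\]
Hence $\sum_{n\ge0}\bE(Z_n^2\mid\cF_n)\le V$ almost surely, where $V=C|b|_{\log}^2$ if $\beta=2$ and $V=C$ if $\beta>2$. In particular $\bE Q\le V$.

For $p>2$ we follow the usual proof of Rosenthal's inequality. The sums $Q_n=\sum_{i<n}Z_i^2$ are $\cF_n$-measurable, and
$Q_{n+1}^{p/2}-Q_n^{p/2}\le C_p(Z_n^2Q_n^{p/2-1}+Z_n^p)$. Conditioning on $\cF_n$ and summing, we get
$\bE Q^{p/2}\le C_pV\bE Q^{p/2-1}+C_p\sum_n\bE Z_n^p$. By Young's inequality,
\begin{equation}\label{eq:ros}
\bE Q^{p/2}\le C_pV^{p/2}+C_p\sum_n\bE Z_n^p.
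\end{equation}

If $\beta=2$, then~(a) and $Z_n\le|b|_1$ give
\[
\sum_n\bE Z_n^p\le C_p\int_0^{|b|_1}u^{p-3}\,du\le C_p|b|_1^{p-2}.
\]
With~\eqref{eq:ros}, this proves~(b).

If $\beta>2$, take $p=2\beta-2$ and $n\ge1$. The two bounds on $Z_n$ in~\eqref{eq:M} yield
$\bP(Z_n>u\mid\cF_n)\le C\min\{M_{t_n}^\beta u^{-\beta},u^{-2\beta}\}$. We use the first for $u<1/M_{t_n}$ and the second otherwise:
\[
\bE(Z_n^p\mid\cF_n)\le CM_{t_n}^\beta\int_0^{1/M_{t_n}}u^{\beta-3}\,du+C\int_{1/M_{t_n}}^\infty u^{-3}\,du\le CM_{t_n}^2.
\]
By~\eqref{eq:M} and~\eqref{eq:Z0}, $\sum_{n\ge0}\bE Z_n^p\le C$. Now~\eqref{eq:ros} proves~(c).
\end{proof}

\end{document}
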